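\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spt}{spt}
\newcommand{\step}[1]{\par\medskip{\it -- #1}\par\smallskip}

\begin{document}

\title{A Short Proof of Boundary $\varepsilon$-Regularity in Optimal Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jhaveri's $\vep$-regularity theorem for optimal transports between $C^{1,\alpha}$ domains.
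Up to small errors, the two Kantorovich potentials are subharmonic and their sum vanishes, so the mean value inequality bounds each of them from both sides.
The proof needs no regularity theory for the Monge-Amp\`ere equation, no compactness argument, and no competitor.
It treats interior and boundary points in a single iteration.
\end{abstract}
\maketitle

\section{Introduction}

Given two densities $f$ and $g$ of equal mass on $\R^n$, the optimal transport problem for quadratic cost is
\[
\min\bigg\{\int |x-T(x)|^2 f(x)\,\mathrm{d}x : T_\# f=g\bigg\}.
\]
By a theorem of Brenier \cite{B}, the minimizer is the gradient of a convex function $u$.
Caffarelli proved that $\nabla u$ is H\"older continuous up to the boundary if the supports are convex and the densities are bounded away from zero and infinity on them, and that $\nabla u$ can be discontinuous if the target is not convex \cite{C1,C2}.

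Without convexity, one still has $\vep$-regularity: $\nabla u$ is regular where it is close to the identity and the data are close to flat.
Such results have been proved in two ways.
Through the regularity theory for the Monge-Amp\`ere equation:
\begin{itemize}
\item[-] in the interior, by Figalli and Kim \cite{FK} and by De Philippis and Figalli \cite{DF};
\item[-] at $C^2$ boundaries, by Chen and Figalli \cite{CF};
\item[-] at $C^{1,\alpha}$ boundaries, by Jhaveri \cite{J}, who also showed that a small Lipschitz perturbation of a domain can make the transport discontinuous.
\end{itemize}
Through the construction of competitors and harmonic approximation:
\begin{itemize}
\item[-] in the interior, by Goldman and Otto \cite{GO} and by Goldman \cite{G};
\item[-] at $C^{1,\alpha}$ boundaries, by Miura and Otto \cite{MO} for constant densities and by Cheng, Koch, and Xiao \cite{CKX} for H\"older densities. For such densities, they obtain $u\in C^{2,\alpha}$.
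\end{itemize}

In this paper, we reprove Jhaveri's boundary theorem \cite[Theorem~2.5]{J}, in which the densities are only assumed close to $1$ in $L^\infty$ (Theorem~\ref{thm: main}).
We then deduce the stability of the identity map under $C^{1,\alpha}$ perturbations of a domain, \cite[Theorem~2.4]{J} (Theorem~\ref{thm: global}).
The counterexamples and the results on corners in \cite{J} are not revisited.

The idea is easiest to see for unit densities.
Let $v$ be the Legendre transform of $u$, and suppose that $U:=u-\frac12|x|^2$ and $V:=v-\frac12|x|^2$ are of size $\vep$.
Since $\det D^2u=\det D^2v=1$, the arithmetic-geometric mean inequality shows that $U$ and $V$ are both subharmonic.
On the other hand, convex duality gives
\[
0\le U+V\le-\nabla U\cdot\nabla V,
\]
so $U+V$ is of size $\vep^2$ in $L^1$, by Caccioppoli's inequality.
Hence, for a fixed radial mollifier $\varphi$,
\[
U*\varphi\ \ge\ U\ \ge\ -V\ \ge\ -V*\varphi\ \ge\ U*\varphi-C\vep^2 .
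\]
Thus $U$ is within $C\vep^2$ of a smooth function of size $\vep$, which is all that an iteration requires.
At a flat boundary, the fact that $\nabla u$ and $\nabla v$ take values in the half-space is exactly what keeps the even reflections of $U$ and $V$ subharmonic.

This argument replaces the auxiliary transport problem, the compactness lemma, the Monge-Amp\`ere estimates, and the analysis of sections in \cite{CF,J}, as well as the competitors in \cite{MO,CKX}.
I have not found it in the literature, but the framework around it is borrowed.
Iterating affine rescalings is common to the $\vep$-regularity proofs above.
The shear that aligns the two boundaries, the square-root bound on the displacement, and the use of reflection appear in \cite{CF,J}, where it is the auxiliary problem that is reflected.
Condition (F3) below is a form of the topological condition of \cite{MO}.
Applying the arithmetic-geometric mean inequality to the Jacobian of a transport goes back to the Knothe-Gromov proof of the isoperimetric inequality.

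\section{Local Perturbations}

We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $\cB_r:=\{x'\in\R^{n-1}:|x'|<r\}$.
Convex potentials are lower semicontinuous functions on $\R^n$ and may take the value $+\infty$.

\begin{theorem}\label{thm: main}
Given $\alpha,\beta\in(0,1)$, there exist $\eta,\delta>0$, depending only on $n$, $\alpha$, and $\beta$, with the following property.
Let $\gamma,\zeta\in C^{1,\alpha}(\cB_4)$, and let $\cC$ and $\cK$ be closed sets such that
\begin{align*}
B_{1/2}\cap\{x_n\ge\gamma(x')\}&\subset\cC\subset B_2\cap\{x_n\ge\gamma(x')\},\\
B_{1/2}\cap\{y_n\ge\zeta(y')\}&\subset\cK\subset B_2\cap\{y_n\ge\zeta(y')\}.
\end{align*}
Let $f$ and $g$ be densities supported on $\cC$ and $\cK$, and let $u$ be a convex potential with $(\nabla u)_\#f=g$.
Assume that, for some constant $\tau\in[0,2]$,
\begin{equation}\label{eq: data}
\|\gamma+\tau\|_{C^{1,\alpha}(\cB_4)}+\|\zeta+\tau\|_{C^{1,\alpha}(\cB_4)}\le\delta,
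\qquad
\|f-\one_\cC\|_\infty+\|g-\one_\cK\|_\infty\le\delta,
\end{equation}
and that
\begin{equation}\label{eq: close}
\big|u(x)-\tfrac12|x|^2\big|\le\eta\quad\text{in }B_{1/2}\cap\{x_n\ge\gamma(x')\}.
\end{equation}
Then $u\in C^{1,\beta}(B_{1/4}\cap\{x_n\ge\gamma(x')\})$, and $[\nabla u]_{C^{0,\beta}}\le C(n,\alpha)$ on this set.
\end{theorem}

In \cite[Theorem~2.5]{J}, $\gamma$ and $\zeta$ vanish at the origin together with their gradients, and $[\nabla\gamma]_{C^{0,\alpha}}+[\nabla\zeta]_{C^{0,\alpha}}$ is small.
This implies the first bound in \eqref{eq: data} with $\tau=0$, so that theorem is contained in Theorem~\ref{thm: main}.
The choice $\gamma=\zeta\equiv-2$ gives the interior statement.

Apart from elementary facts about convex and subharmonic functions, the proof uses two classical results.
\begin{itemize}
\item[(A)] A convex function on an open convex set has a pointwise Hessian almost everywhere. Its distributional Hessian is a nonnegative matrix-valued measure, whose absolutely continuous part is the pointwise Hessian (Alexandrov; see \cite[Chapter~6]{EG}).
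\item[(M)] If $f$ and $g$ are compactly supported densities, $u$ is convex, and $(\nabla u)_\#f=g$, then the pointwise Hessian satisfies $f=g(\nabla u)\det D^2u$ $f$-almost everywhere (McCann \cite{Mc}; see \cite[Theorem~4.8]{V}).
\end{itemize}
From here on, $C$ denotes a constant that depends only on $n$, unless otherwise stated, and $|L|$ is the operator norm of a matrix $L$.

\subsection{Flatness.}
Let $u$ be a convex potential and $\Gamma$ be a subset of $\{(x,y):y\in\partial u(x)\}$.
We call $x$ and $y$ \emph{partners} if $(x,y)\in\Gamma$, and we let $X$ and $Y$ be the two projections of $\Gamma$.
As in the introduction, $v$ is the Legendre transform of $u$, $U:=u-\frac12|\cdot|^2$, and $V:=v-\frac12|\cdot|^2$.
The Fenchel-Young inequality reads
\begin{equation}\label{eq: young}
U(x)+V(y)+\tfrac12|x-y|^2\ge0,\qquad\text{with equality if and only if }y\in\partial u(x).
\end{equation}
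This structure is preserved by the rescalings
\begin{equation}\label{eq: rescale}
x=p+\rho L\tilde x,\qquad y=b+\rho L^{-t}\tilde y,\qquad \tilde u(\tilde x)=\rho^{-2}\big(u(x)-b\cdot x\big)+\text{const},
\end{equation}
where $p,b\in\R^n$, $\rho>0$, and $L^{-t}$ is the inverse transpose of $L$.
Indeed, $\tilde y\in\partial\tilde u(\tilde x)$ if and only if $y\in\partial u(x)$, and $\tilde v(\tilde y)$ differs from $\rho^{-2}v(y)$ by an affine function.
The determinants of $D^2u$ and $D^2v$ are multiplied by $(\det L)^{2}$ and $(\det L)^{-2}$ respectively.

\begin{definition}
Set $R:=20$, and let $(0,q)\in\Gamma$.
We say that $(u,\Gamma,q)$ is \emph{$\vep$-flat} if there is an $a\in[0,R]$ such that, with $d(x):=x_n+a$, the following hold.
\begin{itemize}
\item[(F1)] $\det D^2u\ge1-\vep^2$ a.e.\ in $X$, and $\det D^2v\ge1-\vep^2$ a.e.\ in $Y$.
\item[(F2)] The sets $X$ and $Y$ are close to the half-space $\{d\ge0\}$:
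\begin{align*}
B_1\cap\{d(x)>\vep^2|x|^{1+\alpha}\}&\subset X, & X\cap B_R&\subset\{d(x)\ge-\vep^2|x|^{1+\alpha}\},\\
B_1\cap\{d(y)>\vep^2|y-q|^{1+\alpha}\}&\subset Y, & Y\cap B_R&\subset\{d(y)\ge-\vep^2|y-q|^{1+\alpha}\}.
\end{align*}
\item[(F3)] If one of two partners lies in $B_1$, then both lie in $B_R$.
\item[(F4)] $|U|\le\vep$ in $X\cap B_1$.
\end{itemize}
\end{definition}

Notice that (F2) holds with $a=R$ whenever $B_1\subset X\cap Y$.
So the definition also covers interior points.

\begin{proposition}\label{prop: step}
There exist $\theta,\vep_0\in(0,1)$, depending only on $n$ and $\alpha$, and $C_0=C_0(n)$ such that the following holds.
If $(u,\Gamma,q)$ is $\vep$-flat and $\vep\le\vep_0$, then it is again $\vep$-flat after a rescaling \eqref{eq: rescale} with $p=0$, $\rho=\theta$, and $|L|,|L^{-1}|\le1+C_0\vep$.
\end{proposition}

We prove the proposition in Section~\ref{sec: step}.

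\subsection{Proof of Theorem~\ref{thm: main}.}
Since $\beta<1$, we can fix $\vep\le\vep_0$ so small that $\Lambda:=1+C_0\vep\le2$ satisfies
\begin{equation}\label{eq: beta}
\theta\Lambda\le(\theta/\Lambda)^\beta.
\end{equation}
Let $\Gamma$ be the support of $(\mathrm{id},\nabla u)_\#f$.
It lies in the graph of $\partial u$, which is closed, and its projections are $X=\spt f\subset\cC$ and $Y=\spt g\subset\cK$.
If $\delta\le1/2$, then in $B_{1/2}$ the sets $X$ and $Y$ coincide with $\{x_n\ge\gamma(x')\}$ and $\{y_n\ge\zeta(y')\}$.
Also, $\nabla v(\nabla u(x))=x$ for $f$-a.e.\ $x$, so $(\nabla v)_\#g=f$.
By (M) and \eqref{eq: data},
\begin{equation}\label{eq: det}
\det D^2u\ge1-2\delta\ \text{ a.e.\ in }X\qquad\text{and}\qquad\det D^2v\ge1-2\delta\ \text{ a.e.\ in }Y.
\end{equation}
Fix $(x^0,y^0)\in\Gamma$ with $x^0\in B_{1/4}$.

\step{Step 1: Aligning the boundaries.}

Let $\ell$ and $m$ be the first-order Taylor polynomials of $x_n-\gamma(x')$ at $x^0$ and of $y_n-\zeta(y')$ at $y^0$.
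Then $\ell(x^0)\ge0$.
In $B_2$, both $\ell(x)$ and $m(x)$ are within $C\delta$ of $x_n+\tau$, and
\begin{equation}\label{eq: taylor}
|x_n-\gamma(x')-\ell(x)|\le\delta|x-x^0|^{1+\alpha},\qquad|y_n-\zeta(y')-m(y)|\le\delta|y-y^0|^{1+\alpha}.
\end{equation}
Define $L$ by $L\e_i:=\e_i-(\partial_i\ell)\e_n$ for $i<n$ and $L\e_n:=\nabla m$, and set $\kappa:=\nabla\ell\cdot\nabla m$.
Since $\partial_n\ell=\partial_nm=1$,
\[
L^t\nabla\ell=\kappa\e_n,\qquad L^{-1}\nabla m=\e_n,\qquad|L-\Id|+|\kappa-1|\le C\delta.
\]
Set $\rho:=1/8$ and $a:=\ell(x^0)/(\rho\kappa)$, so that $0\le a\le18+C\delta\le R$.
Let $b$ be the point on the vertical line through $x^0$ at which $m(b)=\rho a$.
Then $|b-x^0|=|\ell(x^0)/\kappa-m(x^0)|\le C\delta$.
Apply \eqref{eq: rescale} with $p=x^0$, choosing the constant so that $\tilde U(0)=\rho^{-2}U(x^0)$.
The pair $(x^0,y^0)$ becomes $(0,q)$ for some $q$, and
\begin{gather}
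\ell(x)=\rho\kappa(\tilde x_n+a),\qquad m(y)=\rho(\tilde y_n+a),\label{eq: aligned}\\
\tilde U(\tilde x)=\rho^{-2}\big(U(x)+(x^0-b)\cdot(x-x^0)\big)+\tfrac12\big(|L\tilde x|^2-|\tilde x|^2\big).\label{eq: Utilde}
\end{gather}
The new unit balls correspond to subsets of $B_{1/2}$.
The whole of $\tilde\Gamma$ lies in $B_R\times B_R$, because $\Gamma\subset B_2\times B_2$; this gives (F3).
If $\eta$ and $\delta$ are small in terms of $\vep$, then (F1) follows from \eqref{eq: det}, (F2) from \eqref{eq: taylor} and \eqref{eq: aligned}, and (F4) from \eqref{eq: close} and \eqref{eq: Utilde}.
Hence $(\tilde u,\tilde\Gamma,q)$ is $\vep$-flat.

\step{Step 2: Iteration.}

Applying Proposition~\ref{prop: step} $k\ge0$ times, we reach an $\vep$-flat triple in variables $(\tilde x,\tilde y)$ given by
\[
x-x^0=\rho\theta^kN_k\tilde x,\qquad y-y^0=\rho\theta^kN_k^{-t}(\tilde y-q_k),\qquad|N_k|,|N_k^{-1}|\le2\Lambda^k.
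\]
Let $(x,y)\in\Gamma$.
If $|x-x^0|<\frac\rho2(\theta/\Lambda)^k$, then $\tilde x\in B_1$, and so $\tilde y,q_k\in B_R$ by (F3).
Therefore, by \eqref{eq: beta},
\[
|y-y^0|\le4R\rho(\theta\Lambda)^k\le4R\rho(\theta/\Lambda)^{\beta k}.
\]
Take $k$ as large as possible, letting $k\to\infty$ if $x=x^0$.
If no $k$ is admissible, use $|y-y^0|\le4$ instead.
In all cases,
\[
|y-y^0|\le C(n,\alpha)|x-x^0|^\beta.
\]
Thus every $x\in X\cap B_{1/4}$ has exactly one partner $T(x)$, and $T$ is of class $C^{0,\beta}$.
Finally, by convexity,
\[
0\le u(x)-u(x^0)-T(x^0)\cdot(x-x^0)\le(T(x)-T(x^0))\cdot(x-x^0)\le C(n,\alpha)|x-x^0|^{1+\beta}
\]
for all $x,x^0\in X\cap B_{1/4}$.
So $u\in C^{1,\beta}(X\cap B_{1/4})$, with gradient $T$.
\qed

\section{Flatness at Smaller Scales}\label{sec: step}

Fix a smooth, radial function $\varphi\ge0$ with compact support in $B_{1/8}$ and $\int\varphi=1$.
The heart of the proof is the following lemma, in which $U$ and $V$ are arbitrary functions.

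\begin{lemma}\label{lem: key}
Let $0<\vep\le1$, and let $U$ and $V$ be Lipschitz functions on $B_{1/2}$ such that
\[
|U|,|V|\le\vep,\qquad\Delta U,\Delta V\ge-\vep^2,\qquad0\le U+V\le|\nabla U|^2+|\nabla V|^2+\vep^2,
\]
in the sense of distributions.
Then $h:=U*\varphi$ satisfies
\[
\|h\|_{C^3(B_{1/8})}\le C\vep\qquad\text{and}\qquad|U-h|+|\Delta h|\le C\vep^2\quad\text{in }B_{1/8}.
\]
\end{lemma}

\begin{proof}
The first estimate is immediate.
Let $\chi\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$.
Testing $\Delta U\ge-\vep^2$ with $\chi^2(U+\vep)\ge0$ gives
\[
\int\chi^2|\nabla U|^2\le4\vep\int|\chi||\nabla\chi||\nabla U|+2\vep^3\int\chi^2,
\]
and so $\int_{B_{1/4}}|\nabla U|^2\le C\vep^2$.
The same holds for $V$.
Hence $\|U+V\|_{L^1(B_{1/4})}\le C\vep^2$, and $w:=(U+V)*\varphi$ satisfies $|w|+|\Delta w|\le C\vep^2$ in $B_{1/8}$.

Adding $\vep^2|x|^2/(2n)$ makes $U$ and $V$ subharmonic.
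So, by the mean value inequality, $U\le h+\vep^2$ and $V\le V*\varphi+\vep^2=w-h+\vep^2$ in $B_{1/8}$.
It follows that
\[
h-w-\vep^2\le-V\le U\le h+\vep^2.
\]
Likewise, $-\vep^2\le\Delta h=\Delta w-\Delta(V*\varphi)\le\Delta w+\vep^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: step}]
We will choose $\theta$ first and $\vep_0$ afterward; the constants $C$ depend on neither.
Set $s:=(2R)^2\vep^2$ and $D:=B_1\cap\{d>s\}$.
Since $q\in B_R$ by (F3), (F2) gives
\begin{equation}\label{eq: layer}
D\subset X\cap Y\qquad\text{and}\qquad d\ge-s\ \text{ in }(X\cup Y)\cap B_R.
\end{equation}
By (F3), $u$ has a subgradient in $B_R$ at each point of $X\cap B_1$, so it is $R$-Lipschitz on this set.
The same is true of $v$ on $Y\cap B_1$.

\step{Step 1: Bounding the displacement.}

We claim that
\begin{equation}\label{eq: displacement}
|V|\le C\vep\ \text{ in }Y\cap B_{3/4},\qquad\text{and}\qquad|x-y|\le C\sqrt\vep\ \text{ for partners one of which is in }B_{1/2}.
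\end{equation}
Let $(x,y)\in\Gamma$ with $y\in B_{3/4}$.
By (F3) and \eqref{eq: layer}, $d(x),d(y)\ge-s$.
The function $\psi(z):=U(z)+\frac12|z-y|^2$ is convex and, by \eqref{eq: young}, attains its minimum at $x$.
Consider the points
\[
z_t:=(1-t)(y+5s\e_n)+tx,\qquad0\le t\le\tfrac12.
\]
They satisfy $d(z_t)>s$ and $\psi(z_t)\le\psi(z_0)$, and $z_0\in B_1$.
As long as $z_t\in B_1$, we have $z_t\in D$, and (F4) yields
\[
\tfrac12|z_t-y|^2\le\psi(z_0)+\vep\le2\vep+\tfrac12(5s)^2\le3\vep.
\]
By continuity, $z_t$ never leaves $B_1$.
Taking $t=1/2$, we get $|x-y|\le C\sqrt\vep$.
In particular, $x\in B_1$, so $V(y)=-U(x)-\frac12|x-y|^2$ is bounded by $C\vep$.
Now that $V$ is bounded, the same argument applies with the roles of $u$ and $v$ exchanged and with $B_{3/4}$ and $B_{1/2}$ in place of $B_1$ and $B_{3/4}$.
This proves \eqref{eq: displacement}.

\step{Step 2: Reflecting the potentials.}

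For $x\in B_{1/2}$, define
\[
\bar x:=(x',|d(x)|-a+2s),\qquad\bar U(x):=U(\bar x)+3s|d(x)|,\qquad\bar V(x):=V(\bar x)+3s|d(x)|.
\]
As $d(\bar x)\ge2s$ and $|\bar x|\le|x|+2s$, we have $\bar x\in D\cap B_{3/4}$.
So $\bar U$ and $\bar V$ are Lipschitz and bounded by $C\vep$.
Let us check that they satisfy the other hypotheses of Lemma~\ref{lem: key}, with $C\vep$ in place of $\vep$.

At almost every point of $D$, the only subgradient of $u$ is $\nabla u$, which must then be a partner of that point.
By (F3) and \eqref{eq: layer}, it follows that $\partial_nu\ge-a-s$ a.e.\ in $D$.
Thus $u(x',t-a+2s)+(a+s)t$ is convex in $(x',t)$ and nondecreasing in $t$, on the convex set where $(x',t-a+2s)\in D$.
Substituting the convex function $t=|d(x)|$, we see that
\[
u(\bar x)+(a+s)|d(x)|=\bar U(x)+\tfrac12|x+a\e_n|^2+\tfrac12(a-2s)^2
\]
is convex in $B_{1/2}$.
Almost everywhere, its pointwise Laplacian is
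\[
\Delta u(\bar x)\ge n\big(\det D^2u(\bar x)\big)^{1/n}\ge n(1-\vep^2),
\]
by the arithmetic-geometric mean inequality and (F1).
So (A) gives $\Delta\bar U\ge-n\vep^2$ in the sense of distributions.
By symmetry, the same holds for $\bar V$.

Next, let $z\in D$ be a point at which both $u$ and $v$ are differentiable, and set $\xi:=\nabla u(z)$ and $\xi^*:=\nabla v(z)$.
Then
\[
u(z)+v(\xi)=z\cdot\xi,\qquad u(\xi^*)+v(z)=\xi^*\cdot z,\qquad u(\xi^*)+v(\xi)\ge\xi^*\cdot\xi.
\]
Subtracting the third relation from the sum of the first two, and using \eqref{eq: young} for the lower bound, we find
\[
0\le U(z)+V(z)\le-(\xi-z)\cdot(\xi^*-z)=-\nabla U(z)\cdot\nabla V(z).
\]
Since $|\nabla U(\bar x)|\le|\nabla\bar U(x)|+3s$, and similarly for $V$, this gives
\[
0\le\bar U+\bar V\le|\nabla\bar U|^2+|\nabla\bar V|^2+C\vep^2\quad\text{a.e.\ in }B_{1/2}.
\]

Therefore, Lemma~\ref{lem: key} applies to $h:=\bar U*\varphi$.
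If $x\in X\cap B_{1/8}$, then $|\bar x-x|\le4s$ by \eqref{eq: layer}, and so $|U(x)-\bar U(x)|\le C\vep^2$ by the Lipschitz bound on $u$.
We conclude that
\begin{equation}\label{eq: approx}
\|h\|_{C^3(B_{1/8})}\le C\vep,\qquad|\Delta h|\le C\vep^2\ \text{ in }B_{1/8},\qquad|U-h|\le C\vep^2\ \text{ in }X\cap B_{1/8}.
\end{equation}
Moreover, $h$ is even with respect to the plane $\{d=0\}$, because $\bar U$ is and $\varphi$ is radial.

\step{Step 3: Rescaling.}

Let $\theta\le1/40$ satisfy $\theta^\alpha\le1/8$.
Set $z:=-a\e_n$ if $a<4\theta$, and $z:=0$ otherwise.
Let $A$ be the trace-free part of $D^2h(z)$, and put $M:=\exp(A)$ and $L:=\exp(-A/2)$.
Then $L$ is symmetric, $\det L=1$, and, by \eqref{eq: approx},
\[
|L|,|L^{-1}|\le1+C\vep\le2\qquad\text{and}\qquad|M-\Id-D^2h(z)|\le C\vep^2.
\]
By \eqref{eq: approx} and Taylor's formula, the quadratic polynomial
\[
Q(x):=\tfrac12|x|^2+h(z)+\nabla h(z)\cdot(x-z)+\tfrac12(M-\Id)(x-z)\cdot(x-z)
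\]
satisfies $|u-Q|\le C(\vep\theta^3+\vep^2)$ in $X\cap B_{2\theta}$.
Set $b:=\nabla Q(0)=\nabla h(z)-(M-\Id)z$, so that $|b|\le C\vep$, and rescale by
\[
x=\theta L\tilde x,\qquad y=b+\theta L^{-1}\tilde y,\qquad\tilde u(\tilde x):=\theta^{-2}\big(u(x)-b\cdot x-Q(0)\big).
\]
If $\vep$ is small in terms of $\theta$, the new unit balls correspond to subsets of $B_{2\theta}$, and the new balls of radius $R$ to subsets of $B_R$.

Condition (F1) is preserved because $\det L=1$.
Since $D^2Q=M$ and $LML=\Id$, we have $\tilde U(\tilde x)=\theta^{-2}(u-Q)(x)$.
Hence
\[
|\tilde U|\le C(\theta+\theta^{-2}\vep)\vep\le\vep\quad\text{in }\tilde X\cap B_1,
\]
once we fix $\theta$ small and then $\vep_0$ small.
This is (F4).
If one of two partners $\tilde x,\tilde y$ lies in $B_1$, then $x,y\in B_{3\theta}$ by \eqref{eq: displacement}, and so $\tilde x,\tilde y\in B_R$.
This is (F3).

It remains to check (F2).
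If $a\ge4\theta$, then $B_{2\theta}\subset D$.
So $B_1\subset\tilde X\cap\tilde Y$, and (F2) holds with $\tilde a:=R$.
If $a<4\theta$, then $z\in\{d=0\}$, and the evenness of $h$ implies that $\partial_nh(z)=0$ and that $\e_n$ is an eigenvector of $A$.
Writing $L\e_n=\lambda\e_n$, with $\lambda\in[1/2,2]$, we have $b_n=(\lambda^{-2}-1)a$.
Thus, with $\tilde a:=a/(\theta\lambda)\le8$,
\[
d(x)=\theta\lambda(\tilde x_n+\tilde a)\qquad\text{and}\qquad d(y)=\theta\lambda^{-1}(\tilde y_n+\tilde a).
\]
On the other hand, since $(2\theta)^{1+\alpha}\le\theta/2$,
\[
|x|^{1+\alpha}\le\theta\lambda|\tilde x|^{1+\alpha}\qquad\text{and}\qquad|y-q|^{1+\alpha}\le\theta\lambda^{-1}|\tilde y-\tilde q|^{1+\alpha}.
\]
So each of the four inclusions in (F2) passes to the new variables.
\end{proof}

The last display is the only place where $\alpha>0$ is needed.

\section{Global Perturbations}

We finish by recovering \cite[Theorem~2.4]{J}.

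\begin{theorem}\label{thm: global}
Let $\Omega\subset\R^n$ be a bounded, connected $C^{1,\alpha}$ domain and $\beta\in(0,1)$.
There exists $\sigma=\sigma(\Omega,\alpha,\beta)>0$ such that the following holds.
If $\Omega^*=\Phi(\Omega)$ with $\|\Phi-\mathrm{id}\|_{C^{1,\alpha}(\R^n)}\le\sigma$ and $|\Omega^*|=|\Omega|$, then the optimal transport taking $\one_\Omega$ to $\one_{\Omega^*}$ is a homeomorphism of $\overline\Omega$ onto $\overline{\Omega^*}$, and both it and its inverse are of class $C^{0,\beta}$.
\end{theorem}

\begin{proof}
Let $\nabla u$ be the optimal transport and $\Gamma$ be the support of its plan, so that $X=\overline\Omega$ and $Y=\overline{\Omega^*}$.
Comparing with a plan that leaves the mass in $\Omega\cap\Omega^*$ in place, we see that $\int_\Omega|\nabla U|^2\le C(\Omega)|\Omega\setminus\Omega^*|$, which tends to zero as $\sigma\to0$.
Now, $U$ is Lipschitz on $X$, uniformly in $\sigma$, and $\Omega$ is connected.
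So, after adding a constant to $u$, we have $\omega:=\sup_X|U|\to0$.
Given $(x,y)\in\Gamma$, choose $z\in X$ with $|z-y|\le\sigma$.
By \eqref{eq: young}, $U(x)+\frac12|x-y|^2\le U(z)+\frac12|z-y|^2$, whence
\begin{equation}\label{eq: global disp}
|x-y|^2\le4\omega+\sigma^2.
\end{equation}
By \eqref{eq: young} again, $\sup_Y|V|\to0$ as well.

Cover $X$ by finitely many balls $B_{r_i/4}(p_i)$, each centered on $\partial\Omega$ or satisfying $B_{3r_i}(p_i)\subset\Omega$.
Take the $r_i$ small, and then $\sigma$ small.
The balls then cover $Y$ too.
Moreover, in suitably rotated coordinates $(x-p_i)/r_i$, the sets $X$ and $Y$ coincide in $B_2$ with the epigraphs of functions $\gamma$ and $\zeta$ that satisfy \eqref{eq: data}.
Here $\tau=0$ for a boundary ball, and $\gamma=\zeta\equiv-2$ for an interior one.

In these coordinates, let $\cC:=X\cap\overline{B}_1$, and let $\cK$ be the compact set of partners of points of $\cC$.
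By \eqref{eq: global disp}, $Y\cap B_{1/2}\subset\cK\subset Y\cap B_2$ if $\sigma$ is small.
Since almost every point of $Y$ has only one partner, $(\nabla u)_\#\one_\cC=\one_\cK$.
Thus Theorem~\ref{thm: main} applies to $u$ in each ball and, symmetrically, to $v$.
So $\nabla u:X\to Y$ and $\nabla v:Y\to X$ are of class $C^{0,\beta}$.
They are inverse to each other almost everywhere, and hence everywhere.
\end{proof}

\end{document}
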